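\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lk}[2]{{\rm lk}_{#1}(#2)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{An infinite family of balanced neighbourly 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A triangulated $3$-manifold is balanced if its graph is $4$-colourable, and
balanced neighbourly if its graph is complete $4$-partite. The balanced
neighbourly $3$-manifolds in the literature are isolated examples with few
vertices. For every even $n\geq 4$, we construct a triangulation of
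$S^2\times S^1$ whose graph is $K_{n,n,n,n}$.

This solves the upper bound problem for balanced closed $3$-manifolds whenever
the number $N$ of vertices is a multiple of eight: the largest possible number
of tetrahedra is $3N^2/8-N$. The corresponding problem for the $3$-sphere alone
is left open.
\end{abstract}

\noindent {\small {\em MSC 2020\,:} 57Q15, 05E45, 52B05.}

\section{Introduction and results}

Following Stanley \cite{St}, a $d$-dimensional simplicial complex is called
{\em balanced} if its vertices can be coloured with $d+1$ colours so that no edge
is monochromatic. We call a balanced triangulated $3$-manifold {\em balanced
neighbourly} if any two vertices of different colours form an edge. The existence
of such manifolds was studied by Zheng \cite{Zh}.

Two closely related existence problems have long been solved. Without the
colouring, Walkup \cite{Wa} proved that every closed connected $3$-manifold has a
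triangulation whose graph is complete. One dimension lower, Ringel and Youngs
\cite{RY} and White \cite{Wh} proved that $K_{n,n,n}$ is the graph of a
triangulated orientable surface for all $n\geq 2$.

Much less is known for $K_{n,n,n,n}$. The boundary of the cross-polytope is an
example with $n=2$. A construction of Klee and Novik \cite{KN} gives the
non-orientable $S^2$-bundle over $S^1$ with $n=3$. Zheng \cite{Zh} found a
$3$-sphere and a lens space $L(3,1)$ with $n=4$, and Venturello \cite{Ve} carried
out a computer search for small balanced triangulations. As far as we know, it has
remained open whether balanced neighbourly $3$-manifolds can have arbitrarily many
vertices. They can, even when the topological type is fixed:

\begin{theorem}\label{thm:main}
For every $m\geq 2$ there is a triangulation $M_m$ of $S^2\times S^1$ whose graph
is $K_{2m,2m,2m,2m}$.
\end{theorem}

The complex $M_m$ is explicit. It consists of six solid tori, one for each face of
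a cube, and eight necklaces of triangular bipyramids, one for each corner. The
solid tori contain all the edges, and the necklaces close them up to a manifold.

Without the colouring, the largest face numbers of odd-dimensional triangulated
manifolds are those of the cyclic polytopes \cite{No}. Theorem \ref{thm:main}
supplies extremal objects for the balanced problem in dimension three.

\begin{corollary}\label{cor:ubt}
Let $N$ be a positive multiple of $8$. Among all balanced triangulated closed
$3$-manifolds with $N$ vertices, the largest numbers of edges, triangles and
tetrahedra are
$$
\frac{3N^2}{8},\qquad \frac{3N^2}{4}-2N\qquad\mbox{and}\qquad \frac{3N^2}{8}-N,
$$
respectively. For $N\geq 16$ they are attained by a triangulation of
$S^2\times S^1$.
\end{corollary}

The upper bounds in Corollary \ref{cor:ubt} are elementary, and the new part is
their sharpness. For comparison, the join of two even cycles has at most
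$N^2/4+N$ edges.

\begin{remark}\label{rem:short}
We do not decide whether there are infinitely many balanced neighbourly
$3$-{\em spheres}, which is the strongest form of the existence question in this
dimension. Our construction also says nothing about $K_{n,n,n,n}$ for odd $n$.
\end{remark}

\section{Preliminaries and basic results}

\subsection{Simplicial complexes and 3-manifolds}

We use the same symbol for a finite simplicial complex and its underlying space.
The number of $i$-dimensional faces of $X$ is $f_i(X)$, and the link of a vertex
$v$ is $\lk{X}{v}$. A complex triangulates a closed $3$-manifold if and only if
all its vertex-links are triangulated $2$-spheres. In this case every triangle
lies in two tetrahedra and the Euler characteristic vanishes, so
\begin{equation}\label{eq:ds}
f_2=2f_3,\qquad f_3=f_1-f_0.
\end{equation}

If $P$ and $Q$ are disjoint cycles, then the tetrahedra of their {\em join}
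$P\ast Q$ are the unions of an edge of $P$ with an edge of $Q$. The join is a
$3$-sphere in which $P$ and $Q$ are unknotted and have linking number $\pm1$.

The next statement is a standard consequence of the structure of $3$-manifolds
with free fundamental group \cite[Chapter 5]{He} and Perelman's proof of the
Poincar\'e conjecture \cite{MT}.

\begin{proposition}\label{prop:Z}
A closed connected orientable $3$-manifold with infinite cyclic fundamental group
is homeomorphic to $S^2\times S^1$.
\end{proposition}

\subsection{A splitting of the join of two cycles}\label{sec:join}

Fix $m\geq 2$, and take $4m$ distinct vertices $v_t$, $t\in\Z_{4m}$. For
$r\in\Z_4$, let $L_r$ be the directed cycle of length $2m$ which visits the
vertices $v_t$ with $t\equiv r$ or $r+1 \pmod 4$ in their cyclic order. The cycles
$L_0$ and $L_2$ are disjoint, and we put $J:=L_0\ast L_2$.

Each of the $4m$ sets $\{v_t,v_{t+1},v_{t+2},v_{t+3}\}$ is the union of an edge of
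$L_0$ and an edge of $L_2$. Let $R$ be the subcomplex of $J$ generated by these
tetrahedra, and let $T$ be the subcomplex generated by the other $4m^2-4m$
tetrahedra of $J$.

The complex $R$ is the familiar ring of tetrahedra from the theory of cyclic
triangulations (cf.\ \cite{KL}). Since $4m\geq 8$, each of its vertex-links is a
disc made of four triangles. Cutting along the triangle $v_0v_1v_2$ turns $R$ into
a chain of tetrahedra, which is a ball. As $R$ lies in a $3$-sphere, it is a solid
torus with meridian disc $v_0v_1v_2$. Its boundary consists of the triangles
\begin{equation}\label{eq:boundary}
v_tv_{t+1}v_{t+3}\quad\mbox{and}\quad v_{t+1}v_{t+3}v_{t+4},\qquad t\in\Z_{4m}.
\end{equation}
In particular, all vertices and edges of $R$ lie in $\partial R$, and the link of
$v_t$ in $\partial R$ is the hexagon
\begin{equation}\label{eq:hexagon}
(v_{t+1},\,v_{t+3},\,v_{t+2},\,v_{t-1},\,v_{t-3},\,v_{t-2}).
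\end{equation}

For $r\in\Z_4$, the triangles \eqref{eq:boundary} with $t\equiv r\pmod 4$ generate
a subcomplex $W_r$, which we call a {\em wall}. It is a closed chain of $m$
quadrilaterals, joined at the vertices $v_t$ with $t\equiv r$. It deformation
retracts onto each of $L_{r-1}$ and $L_r$. Finally, let $\mu$ be the closed
edge-path $v_0v_1v_2v_3v_0$.

\begin{lemma}\label{lem:torus}
The complex $T$ has the following properties.
\begin{enumerate}[{\rm (a)}]
\item $T$ is a solid torus with $\partial T=\partial R$, and it contains every
edge of $J$.
\item Each of $L_0,L_1,L_2,L_3$ generates $\pi_1(T)$.
\item The kernel of $H_1(\partial T;\Z)\to H_1(T;\Z)$ is generated by
$[\mu]+k[L_0]$ for some integer $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $T$ is the closure of the complement of the solid torus $R$ in the
sphere $J$. Hence it is a $3$-manifold with boundary $\partial R$. Since $R$ has no
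interior edges, $T$ contains every edge of $J$.

The simple closed curve $L_0\subset\partial R$ runs once around $R$. Pushing it
slightly into the interior of $R$ therefore gives a core $c$ of $R$, and this
isotopy does not meet $L_2\subset\partial R$. So $c$ is unknotted in $J$, and $T$
is a solid torus. This proves (a).

The linking number of $L_2$ with $c$ equals that of $L_2$ with $L_0$, which is
$\pm1$. Thus $L_2$ generates $\pi_1(T)$. The cycles $L_{r-1}$ and $L_r$ are
homotopic in $W_r\subset T$, and (b) follows.

Since $v_0v_2v_3$ is a triangle of $\partial R$, the path $\mu$ is homotopic in
$\partial R$ to the boundary of the meridian disc $v_0v_1v_2$. Hence $[\mu]$ and
$[L_0]$ form a basis of $H_1(\partial T;\Z)$. Now (c) follows from (b).
\end{proof}

\section{Balanced neighbourly triangulations of $S^2\times S^1$}

Let $\Gamma$ be the directed graph with the eight {\em nodes}
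$x_0,x_1,y_0,\dots,y_5$ and the twelve arcs
$$
x_j\to y_j,\qquad y_j\to y_{j+1}\qquad (j\in\Z_6),
$$
where subscripts of $x$ are read modulo $2$ and subscripts of $y$ modulo $6$. As an
undirected graph, $\Gamma$ is the graph of a cube. The faces of this cube are
$$
F_j:=(x_j,\,y_j,\,y_{j+1},\,y_{j+2}),\qquad j\in\Z_6.
$$
We give one colour to each of the four antipodal pairs $\{x_0,x_1\}$,
$\{y_0,y_3\}$, $\{y_1,y_4\}$ and $\{y_2,y_5\}$.

Our complex has the $8m$ vertices $a^i$, where $a$ is a node and $i\in\Z_m$. We say
that $a^i$ lies {\em over} $a$, and we give it the colour of $a$. So there are $2m$
vertices of each colour. For an arc $a\to b$, let $C(ab)=C(ba)$ be the directed
cycle
$$
a^0\to b^0\to a^1\to b^1\to\dots\to a^{m-1}\to b^{m-1}\to a^0.
$$
A vertex $a^i$ lies on three of these cycles. Let $\tau(a^i)$ be the set of its
three successors, one over each neighbour of $a$. This is also the set of the three
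predecessors of $a^{i+1}$.

\begin{definition}\label{def:M}
For a node $a$, let $B_a$ be the complex generated by the tetrahedra
$$
\{a^i\}\cup\tau(a^i)\quad\mbox{and}\quad\{a^{i+1}\}\cup\tau(a^i),\qquad i\in\Z_m,
$$
and let $B:=\bigcup_a B_a$. For $j\in\Z_6$, let $T_j$ be the copy of the complex $T$
of Section \ref{sec:join} given by
\begin{equation}\label{eq:labels}
v_{4i}=x_j^i,\qquad v_{4i+1}=y_j^i,\qquad v_{4i+2}=y_{j+1}^i,\qquad
v_{4i+3}=y_{j+2}^i.
\end{equation}
We define $M=M_m:=B\cup T_0\cup\dots\cup T_5$.
\end{definition}

Thus $B_a$ is a necklace of $m$ triangular bipyramids, joined at their apices. It
deformation retracts onto $C(ab)$ for each neighbour $b$ of $a$.

Under \eqref{eq:labels}, the directed cycles $L_0,L_1,L_2,L_3$ become
\begin{equation}\label{eq:cycles}
C(x_jy_j),\qquad C(y_jy_{j+1}),\qquad C(y_{j+1}y_{j+2}),\qquad C(x_jy_{j+2}),
\end{equation}
which are the cycles of the four sides of $F_j$. Consequently, in the labelling of
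$T_j$,
\begin{equation}\label{eq:tau}
\mbox{the vertices of $\tau(v_t)$ lying over $F_j$ are $v_{t+1}$ and $v_{t+3}$.}
\end{equation}
We call the sides $x_jy_j$ and $y_{j+1}y_{j+2}$ the {\em axes} of $F_j$. Their
cycles are the two factors of the join containing $T_j$. Every edge of the cube is
an axis of exactly one face.

\begin{lemma}\label{lem:meet}
The subcomplexes in Definition {\rm \ref{def:M}} meet as follows.
\begin{enumerate}[{\rm (a)}]
\item If $a\in F_j$, then $B_a\cap T_j$ is a wall of $T_j$. Moreover,
$B\cap T_j=\partial T_j$.
\item If $j\neq l$, then $T_j\cap T_l\subseteq B$.
\item An edge of $B$ which is in none of the cycles $C(ab)$ lies in exactly one of
the triangles $\tau(a^i)$. Every edge of $B$ lies in some $T_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a\in F_j$. By \eqref{eq:tau}, the faces of $B_a$ with all vertices over
$F_j$ are generated by the triangles \eqref{eq:boundary} for which $v_t$ lies over
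$a$. These form a wall, and the four nodes of $F_j$ give the four walls. If
$a\notin F_j$, then $a$ has exactly one neighbour in $F_j$. In this case
$B_a\cap T_j$ consists of vertices only, and these lie in $\partial T_j$.

(b) If $F_j$ and $F_l$ are opposite faces, the intersection is empty. Otherwise
they share one side $ab$, which is an axis of one of them, say of $F_j$. Every face
of $T_j$ with all vertices over $\{a,b\}$ then belongs to $C(ab)\subseteq B$.

(c) An edge of $B$ outside the cycles $C(ab)$ lies in some $\tau(a^i)$. Its ends lie
over two neighbours of $a$, and these form a diagonal of a unique face $F_j$. Both
common neighbours of the two nodes belong to $F_j$. By \eqref{eq:tau}, the edge
lies in $\tau(v_t)$ precisely when it equals $v_{t+1}v_{t+3}$. Since $4m\geq 8$,
this determines $t$. The edge lies in $\partial T_j$ by \eqref{eq:boundary}, and
the edges of the cycles $C(ab)$ are covered by \eqref{eq:cycles}.
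\end{proof}

\begin{lemma}\label{lem:graph}
Two vertices of $M$ form an edge if and only if they have different colours.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:meet}\,(c), every edge of $M$ lies in some $T_j$. Its ends lie
over different nodes of $F_j$, and these have different colours.

Conversely, by Lemma \ref{lem:torus}\,(a), $T_j$ contains all $m^2$ edges over each
of the four pairs
$$
\{x_j,y_{j+1}\},\qquad \{x_j,y_{j+2}\},\qquad \{y_j,y_{j+1}\},\qquad
\{y_j,y_{j+2}\}.
$$
As $j$ runs through $\Z_6$, the first two types give all twelve pairs
$\{x_r,y_s\}$. The last two give all twelve pairs $\{y_r,y_s\}$ with
$r\not\equiv s\pmod 3$. Together, these are all the pairs of nodes of different
colours.
\end{proof}

\begin{lemma}\label{lem:manifold}
$M$ is a closed connected triangulated $3$-manifold.
\end{lemma}

\begin{proof}
Connectedness follows from Lemma \ref{lem:graph}. Let $v$ be a vertex over the node
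$a$, and let $b_1,b_2,b_3$ be the neighbours of $a$. Write $b_r^+$ and $b_r^-$ for
the successor and the predecessor of $v$ on $C(ab_r)$. The triangle $\tau(b_r^-)$
contains $v$. For $s\neq r$, let $w_{rs}$ be its vertex over the fourth node of the
face spanned by $a,b_r,b_s$.

Label that face as in \eqref{eq:labels}, and let $v=v_t$. After exchanging $r$ and
$s$ if necessary, \eqref{eq:cycles} and \eqref{eq:tau} give
$$
b_r^+=v_{t+1},\quad b_r^-=v_{t-3},\quad w_{rs}=v_{t-2},\qquad
b_s^+=v_{t+3},\quad b_s^-=v_{t-1},\quad w_{sr}=v_{t+2}.
$$
In particular, the twelve vertices $b_r^{\pm}$, $w_{rs}$ are distinct, and the
hexagon \eqref{eq:hexagon} is
\begin{equation}\label{eq:holes}
(b_r^+,\,b_s^+,\,w_{sr},\,b_s^-,\,b_r^-,\,w_{rs}).
\end{equation}

The link of $v$ in $B$ has eight triangles. The necklace $B_a$ contributes
$b_1^+b_2^+b_3^+$ and $b_1^-b_2^-b_3^-$. For $\{r,s,s'\}=\{1,2,3\}$, the necklace
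$B_{b_r}$ contributes $b_r^+w_{rs}w_{rs'}$ and $b_r^-w_{rs}w_{rs'}$. To picture this
complex, take the boundary of a triangular prism with top $b_1^+b_2^+b_3^+$ and
bottom $b_1^-b_2^-b_3^-$, and widen each vertical edge $b_r^+b_r^-$ to a rhombus
with short diagonal $w_{rs}w_{rs'}$. The top, the bottom and the three rhombi form
$\lk{B}{v}$. The three remaining regions of this $2$-sphere are discs bounded by
the hexagons \eqref{eq:holes}.

For each of the three faces $F_j$ containing $a$, the vertex $v$ lies on the
boundary of the $3$-manifold $T_j$. So $\lk{T_j}{v}$ is a disc bounded by the
corresponding hexagon. By Lemma \ref{lem:meet}\,(a) and (b), the interiors of these
three discs are disjoint from each other and from $\lk{B}{v}$. Hence $\lk{M}{v}$ is
a $2$-sphere.
\end{proof}

It remains to identify the manifold. We first bound its fundamental group from
above, and then show that this group is infinite.

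\begin{lemma}\label{lem:cyclic}
The group $\pi_1(M)$ is generated by the cycle $C(x_0y_0)$.
\end{lemma}

\begin{proof}
Let $p\colon M'\to M$ be the connected covering which corresponds to the subgroup
generated by $C(x_0y_0)$. It has a section over $C(x_0y_0)$. It suffices to find a
section over all of $M$, since a connected covering with a section is trivial.

Call the eight complexes $B_a$ and the six complexes $T_j$ {\em pieces}. Consider
the cuboctahedron whose vertices are the midpoints of the edges of our cube. Its
triangles correspond to the pieces $B_a$ and its squares to the pieces $T_j$. Its
edges correspond to the walls $B_a\cap T_j$ with $a\in F_j$, and its vertices to
the cycles $C(ab)$. Incidences in the cuboctahedron correspond to inclusions
$$
\mbox{cycle}\ \subset\ \mbox{wall}\ \subset\ \mbox{piece}.
$$
Each such inclusion induces an isomorphism of fundamental groups. For walls and
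necklaces this follows from the deformation retractions noted above, and for $T_j$
from Lemma \ref{lem:torus}\,(b). By the lifting criterion, a section of $p$ extends
uniquely along each of these inclusions.

Start with a section over one piece containing $C(x_0y_0)$. By restricting to a
wall and extending, we can transport it along any path in the dual graph of the
cuboctahedron. Going once around a vertex of the cuboctahedron does not change a
section, because its restriction to the corresponding cycle stays the same at each
step. The boundary of the cuboctahedron is simply connected, so the transport is
independent of the path. We obtain one section over each piece, and these sections
agree on all walls.

A vertex $a^i$ lies in $B_a$, in $T_j$ for $a\in F_j$, and in $B_b$ for the
neighbours $b$ of $a$. It lies in no other piece. It belongs to the wall
$B_a\cap T_j$ whenever $a\in F_j$, and to the wall $B_b\cap T_j$ whenever $ab$ is a
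side of $F_j$. So all the sections defined at $a^i$ agree there. Two sections over
a simplex which agree at a vertex are equal. Hence our sections combine to a
section over $M$.
\end{proof}

\begin{lemma}\label{lem:infinite}
$H^1(M;\R)\neq 0$.
\end{lemma}

\begin{proof}
Let $k$ be the integer of Lemma \ref{lem:torus}\,(c), and put $u:=-km/2$. For an arc
$a\to b$ of $\Gamma$, let $u_{ab}:=u$ if the arc has the form $y_j\to y_{j+1}$, and
$u_{ab}:=0$ otherwise. Define a real $1$-cochain $\omega$ on the cycles $C(ab)$ by
$$
\omega(a^i,b^i):=u_{ab},\qquad \omega(b^i,a^{i+1}):=1-u_{ab}.
$$
Any two consecutive steps along one of these cycles have total value $1$. For an
edge $zz'$ of $\tau(a^i)$, put
$$
\omega(z,z'):=\omega(a^i,z')-\omega(a^i,z).
$$
By Lemma \ref{lem:meet}\,(c), this defines $\omega$ unambiguously on $B$. On the
bipyramid over $\tau(a^i)$, it is the coboundary of the function which is $0$ at
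$a^i$, is $1$ at $a^{i+1}$, and is $\omega(a^i,z)$ at $z\in\tau(a^i)$. So $\omega$
is a cocycle on $B$.

In $\partial T_j\subseteq B$, the path $\mu$ is
$x_j^0\,y_j^0\,y_{j+1}^0\,y_{j+2}^0\,x_j^0$ and the cycle $L_0$ is $C(x_jy_j)$.
Therefore, for every $j$,
$$
\omega(\mu)+k\,\omega(L_0)=(0+u+u-0)+km=0.
$$
By Lemma \ref{lem:torus}\,(c), the class of $\omega$ in $H^1(\partial T_j;\R)$ is
the restriction of a class on $T_j$. After correcting a representative by a
coboundary, we see that $\omega|_{\partial T_j}$ itself extends to a cocycle on
$T_j$. By Lemma \ref{lem:meet}\,(a) and (b), the six extensions fit together with
$\omega$ to give a cocycle on $M$. Its value on $C(x_0y_0)$ is $m\neq0$, so it is
not a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
By Lemmas \ref{lem:graph} and \ref{lem:manifold}, $M_m$ is a closed connected
triangulated $3$-manifold with graph $K_{2m,2m,2m,2m}$. Its fundamental group is
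cyclic by Lemma \ref{lem:cyclic} and infinite by Lemma \ref{lem:infinite}. A
generator is represented by a loop in the solid torus $T_0$, so it preserves
orientation. Thus $M_m$ is orientable, and Proposition \ref{prop:Z} shows that it
triangulates $S^2\times S^1$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:ubt}$]
Let $X$ be a balanced triangulated closed $3$-manifold with colour classes of sizes
$n_1,\dots,n_4$ and $N$ vertices in total. Then
$$
f_1(X)\leq \sum_{r<s}n_rn_s=\frac12\Big(N^2-\sum_r n_r^2\Big)\leq\frac{3N^2}{8}.
$$
The other two bounds follow from \eqref{eq:ds}, and all three are equalities when
the graph of $X$ is $K_{N/4,N/4,N/4,N/4}$. This happens for the boundary of the
$4$-dimensional cross-polytope if $N=8$, and for $M_{N/8}$ if $N\geq 16$.
\end{proof}

\begin{remark}
The count can be confirmed directly from Definition \ref{def:M}. The six solid tori
have $6(4m^2-4m)$ tetrahedra and the eight necklaces have $16m$. The total is
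$24m^2-8m$, which equals $3N^2/8-N$ for $N=8m$.
\end{remark}

\end{document}
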